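\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}

\def\ke{\tilde\kappa_{e+}}
\def\ko{\tilde\kappa_{o-}}
\def\half{\tfrac12}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}

\title{Gamma-Ray Constraints on Individual Coefficients\\
for Lorentz Violation in Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measured polarization angles of five gamma-ray bursts
are used to bound each of the ten dimensionless coefficients
for vacuum birefringence,
with no assumption about the orientation of the emitted polarization.
Taken one at a time,
the coefficients have 90\% confidence limits
between $4\times10^{-37}$ and $1.1\times10^{-36}$,
roughly an order of magnitude below existing confidence limits.
The bound with all ten coefficients free is not improved,
and these data alone are shown to be unable to provide one.
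\end{abstract}

\maketitle

Small departures from Lorentz symmetry
are among the few effects of Planck-scale physics
that could be within observational reach.
They are described at low energies
by the standard-model extension \cite{ck},
in which ten dimensionless CPT-even coefficients $k^a$
make the vacuum birefringent.
Kosteleck\'y and Mewes bounded these by $3\times10^{-32}$
using spectropolarimetry of distant galaxies \cite{km01}.
Larger optical samples \cite{kislat,friedman}
and circular polarimetry \cite{gbk}
have since brought the limits to the level of $10^{-35}$.

Gamma-ray bursts reach further,
to $10^{-37}$ or $10^{-38}$
for certain combinations of the $k^a$ \cite{km06,km09,km13}.
However,
those figures are maximal sensitivities.
Light polarized along an eigenmode of propagation
arrives unchanged however large the coefficients are,
so each burst has a blind region that extends to infinity.
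In this work,
we use the polarization angles measured on the sky
to close the blind region for every individual coefficient.
This yields confidence limits on each of the ten
when the other nine are zero,
the usual convention for quoting
the reach of an experiment \cite{tables}.
The calculation is short enough to be displayed in full
and requires no numerical fit.

The birefringent part of the lagrangian is \cite{km02}
\begin{equation}
\delta{\cal L}=\half\vec E\cdot\ke\cdot\vec E
-\half\vec B\cdot\ke\cdot\vec B
+\vec E\cdot\ko\cdot\vec B .
\label{lag}
\end{equation}
In celestial equatorial coordinates,
the two symmetric traceless matrices
are related to the $k^a$ of Ref.\ \cite{km01} by
\begin{align}
\ke&=\begin{pmatrix}
k^3+k^4&-k^5&-k^6\\ -k^5&-k^3&-k^7\\ -k^6&-k^7&-k^4
\end{pmatrix},
\nonumber\\
\ko&=\begin{pmatrix}
2k^2&-k^9&k^8\\ -k^9&-2k^1&k^{10}\\ k^8&k^{10}&2(k^1-k^2)
\end{pmatrix}.
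\label{kappa}
\end{align}
We take the coefficients to be constant
and work at leading order in them,
with $\hbar=c=1$.

Consider a source at right ascension $\alpha$
and declination $\delta$.
Let $\vec m$ be the complex vector
whose real and imaginary parts
are the unit vectors pointing north and east there:
\begin{align}
m_x&=-\sin\delta\cos\alpha-i\sin\alpha,
\nonumber\\
m_y&=-\sin\delta\sin\alpha+i\cos\alpha,
\qquad m_z=\cos\delta .
\label{m}
\end{align}
An incoming wave of unit amplitude,
linearly polarized at an angle $\psi$ east of north,
has $\vec E+i\vec B=e^{-i\psi}\vec m$.
Its phase velocity is shifted by $-\delta{\cal L}/\vec E^2$.
By Eq.\ \rf{lag} this shift is $-\Re(e^{-2i\psi}\varsigma)$, where
\begin{equation}
\varsigma\equiv\sigma e^{i\xi}
=\half\vec m\cdot(\ke-i\ko)\cdot\vec m .
\label{vs}
\end{equation}
The eigenmodes, which are linearly polarized \cite{km01},
therefore lie at $\psi=\xi/2$ and $\xi/2+90^\circ$,
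and their speeds differ by $2\sigma$.
Only $\xi$ modulo $180^\circ$ matters below.
Inserting Eq.\ \rf{kappa} gives
\begin{align}
\varsigma={}&k^3f_1+(k^4-2ik^2)f_2+2ik^1f_3-(k^5-ik^9)f_4
\nonumber\\
&-(k^6+ik^8)f_5-(k^7+ik^{10})f_6 ,
\label{expand}
\end{align}
with the quadratic functions $f_n$ of $\vec m$
defined in Table \ref{geometry}.

For photons of observed energy $\omega$,
the two modes acquire the relative phase
\begin{equation}
\phi(\omega)=2\sigma L\omega,
\qquad
L=\int_0^z\frac{dz'}{H(z')},
\label{phase}
\end{equation}
where $z$ is the redshift of the source
and $H$ is the Hubble rate \cite{km09}.
Refer the normalized Stokes parameters $(s^1,s^2,s^3)$
to axes along the eigenmodes.
Propagation then preserves $s^1$
and multiplies $\zeta=s^2+is^3$ by $e^{\pm i\phi}$,
the sign being immaterial here.

A gamma-ray polarimeter records averages of $s^1$ and $s^2$
over a wide band.
The weight $w(\omega)$,
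normalized to unit integral,
is the product of the photon spectrum,
the effective area,
and the modulation factor.
If $\zeta(\omega)$ denotes the emitted value
averaged over the exposure,
the recorded average of $s^2$ is
\begin{equation}
U=\Re\int w\,\zeta\,e^{i\phi}\,d\omega .
\label{U}
\end{equation}
For large $\sigma$ the integrand oscillates and $U$ tends to zero,
while the average of $s^1$ survives.
Depolarization by band averaging is a standard tool
\cite{gk,km06,km09},
and the optical analyses \cite{kislat,friedman,gbk}
already combine it with measured angles.
The consequence needed here is that strong birefringence
forces the observed polarization onto an eigenmode,
whatever the source emits.
For band-averaged data one therefore cannot assume,
as was done for the spectra in Ref.\ \cite{km01},
that the signal avoids the blind regions.
On the other hand,
a single nonzero coefficient fixes $\xi$ over the whole sky,
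so it predicts every observed angle modulo $90^\circ$.
We test this prediction.

We first bound $U$ at finite $\sigma$.
Let $V[F]$ be the total variation of a function $F(\omega)$,
including any jumps at the edges of the band.
Integration by parts in Eq.\ \rf{U} gives
\begin{equation}
|U|\le\frac{1}{2\sigma L}
\left|\int e^{i\phi}\,d(w\zeta)\right|
\le\frac{V[w\zeta]}{2\sigma L}.
\label{parts}
\end{equation}
Suppose that $w$ has a single peak of height at most $1/\Delta$,
so that $\Delta$ is an effective bandwidth.
Then $V[w]\le2/\Delta$, and
\begin{equation}
V[w\zeta]\le\bigl(2\max|\zeta|+V_b[\zeta]\bigr)/\Delta ,
\end{equation}
where $V_b$ is the variation within the band.
Our only assumption about the emitted polarization is
\begin{equation}
2\max|\zeta|+V_b[\zeta]\le2 .
\label{source}
\end{equation}
This holds for every energy-independent state,
the case assumed in Ref.\ \cite{km01},
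with any degree, angle, and ellipticity.
It also allows, for example,
a source polarized up to 70\%
whose Stokes vector traces a path of length $0.6$ across the band.
Equations \rf{parts}--\rf{source} imply
\begin{equation}
|U|\le\frac{\tau}{\sigma},
\quad
\tau\equiv\frac{1}{L\Delta}
=\frac{6.4\times10^{-36}}{(L/{\rm Gpc})(\Delta/{\rm keV})} .
\label{env}
\end{equation}

Next, we convert this inequality into a confidence region.
Let measurement $j$ report a degree $\Pi_j$ and an angle $\psi_j$.
We model the errors on its two linear Stokes parameters
as independent gaussians of width $\epsilon_j$.
The measured value of $U_j$ is then
\begin{equation}
\Pi_j\sin(2\psi_j-\xi_j)=U_j+\epsilon_jZ_j ,
\label{noise}
\end{equation}
where $\xi_j$ is evaluated at the true coefficients
and the $Z_j$ are independent standard normal variables.
For any trial coefficients, define
\begin{align}
r_j&=\frac{1}{\epsilon_j}\max\Bigl(0,\
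\Pi_j|\sin(2\psi_j-\xi_j)|-\frac{\tau_j}{\sigma_j}\Bigr),
\nonumber\\
\chi^2&=\sum_j r_j^2 ,
\label{chi}
\end{align}
with $r_j=0$ if $\sigma_j=0$.
At the true coefficients,
Eqs.\ \rf{env} and \rf{noise} give $r_j\le|Z_j|$,
and so $\chi^2\le\sum_jZ_j^2$.
For six measurements,
the last sum exceeds $10.65$ with probability $0.10$.
The set $\chi^2\le10.65$ thus contains the true coefficients
with probability at least 90\%,
for all emitted polarizations obeying Eq.\ \rf{source}.
This remains true if $\epsilon_j$ or $\tau_j$ is overestimated.

Along any line through the origin of coefficient space,
each $\xi_j$ is fixed modulo $180^\circ$
and each $\sigma_j$ is proportional to the distance from the origin.
Hence $\chi^2$ never decreases with that distance.
One evaluation with $\chi^2>10.65$
excludes all larger magnitudes of either sign,
and no allowed islands remain further out.

\begin{table*}
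\caption{Burst data.
The redshifts and distances are the lower values adopted.
The choices of $\Delta$ and $\epsilon$,
and of $\Pi$ in the last two rows,
are explained in the text.}
\label{data}
\begin{ruledtabular}
\begin{tabular}{clccccccccccc}
$j$&GRB&$\alpha$&$\delta$&band (keV)&$z$&$L$ (Gpc)&$\Delta$ (keV)
&$10^{37}\tau$&$\Pi$&$\psi$&$\epsilon$&Ref.\\
\hline
1&100826A (first)&$279.6^\circ$&$-22.3^\circ$&70--300&0.71&2.6&50
&0.50&0.25&$159^\circ$&0.10&\cite{y11}\\
2&100826A (second)&$279.6^\circ$&$-22.3^\circ$&70--300&0.71&2.6&50
&0.50&0.31&$75^\circ$&0.15&\cite{y11}\\
3&110301A&$229.35^\circ$&$29.40^\circ$&70--300&0.21&0.88&33
&2.21&0.70&$73^\circ$&0.175&\cite{y12}\\
4&110721A&$333.66^\circ$&$-38.59^\circ$&70--300&0.38&1.5&50
&0.86&0.84&$160^\circ$&0.225&\cite{y12}\\
5&061122&$303.83^\circ$&$15.52^\circ$&250--800&0.38&1.5&100
&0.43&0.90&$150^\circ$&0.30&\cite{g13}\\
6&140206A&$145.30^\circ$&$66.77^\circ$&200--400&2.739&6.2&75
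&0.14&0.84&$80^\circ$&0.30&\cite{g14}
\end{tabular}
\end{ruledtabular}
\end{table*}

Table \ref{data} lists our sample.
It contains the three bursts
with polarization detected by the GAP instrument \cite{y11,y12},
one of them in two time intervals,
and two bursts observed by IBIS \cite{g13,g14}.
Both teams measure angles from north through east.
We omit GRB 041219A,
whose analyses have been disputed
and whose redshift limit is only $z>0.02$ \cite{y12,g13}.
The quoted positions are good to about a degree or better
and are treated as exact.

The errors $\epsilon$ are inferred
from the published two-parameter confidence regions.
In the gaussian model,
the 68\% and 90\% regions are disks in the Stokes plane
of radius $R=1.515\epsilon$ and $R=2.146\epsilon$.
A disk extends over $\Pi\pm R$ in degree
and $\psi\pm\half\sin^{-1}(R/\Pi)$ in angle,
and zero polarization has the chance probability
$\exp(-\Pi^2/2\epsilon^2)$.
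For $j=1,\ldots,4$,
the published 68\% errors on $\Pi$ are $0.15$, $0.21$, $0.22$, $0.28$,
those on $\psi$ are $18^\circ$, $20^\circ$, $11^\circ$, $11^\circ$,
and the detections have significances
of $2.0$, $1.6$, $3.7$, $3.3$ standard deviations.
Each measurement thus gives three estimates of $\epsilon$,
and we adopt the largest, suitably rounded.

For $j=5,6$ only lower limits on $\Pi$ are tabulated,
so we choose values of $\Pi$ and $\epsilon$
that give limits no stronger than the published ones.
For GRB 061122,
the published 68\% and 90\% results are
$\Pi>0.60,\,0.33$ with angular half-widths $15^\circ,\,20^\circ$.
Our values give $0.45,\,0.26$ and $15^\circ,\,23^\circ$.
For GRB 140206A,
the published results are $0.48,\,0.28$ and $15^\circ,\,25^\circ$,
while ours are $0.39,\,0.20$ and $16^\circ,\,25^\circ$.

The redshift of GRB 140206A is spectroscopic \cite{g14}.
For GRB 061122 we take the lowest end
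of the photometric ranges in Ref.\ \cite{g13}.
For GRB 110721A we take the absorption redshift
quoted in Ref.\ \cite{y12},
which is below the indirect lower limit of $0.45$ \cite{toma}.
The other two values are lower limits at two standard deviations
from an empirical luminosity relation \cite{toma}.
Distances assume a flat universe with $\Omega_m=0.31$
and $H_0=67.7$ km s$^{-1}$ Mpc$^{-1}$,
and they are rounded down.

The bandwidths are modeling assumptions,
since we do not use the instrumental response matrices.
The spectral peaks of GRB 100826A and GRB 110721A
lie above the band \cite{g14},
so their photon spectra are flatter than $\omega^{-2}$ within it.
A weight proportional to $\omega^{-2}$ on 70--300 keV
has $\Delta=54$ keV.
For the three softer bursts we use $\omega^{-3}$,
which gives $33$, $113$, and $75$ keV.
The adopted values are no larger than these.
Only the height of the peak of $w$ enters Eq.\ \rf{env},
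so the actual weights need not be power laws.

\begin{table*}
\caption{Modulus and phase, modulo $180^\circ$,
of the functions $f_n$ in the five directions.}
\label{geometry}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&100826A&110301A&110721A&061122&140206A\\
\hline
$f_1=\half(m_x^2-m_y^2)$
&$0.554,\ 167.0^\circ$&$0.494,\ 100.9^\circ$&$0.651,\ 49.7^\circ$
&$0.321,\ 50.5^\circ$&$0.919,\ 110.7^\circ$\\
$f_2=\half(m_x^2-m_z^2)$
&$0.914,\ 176.1^\circ$&$0.662,\ 158.5^\circ$&$0.351,\ 135.0^\circ$
&$0.808,\ 8.8^\circ$&$0.432,\ 96.0^\circ$\\
$f_3=\half(m_y^2-m_z^2)$
&$0.377,\ 9.5^\circ$&$0.576,\ 24.9^\circ$&$0.713,\ 20.3^\circ$
&$0.607,\ 168.2^\circ$&$0.513,\ 123.0^\circ$\\
$f_4=m_xm_y$
&$0.405,\ 62.3^\circ$&$0.618,\ 6.9^\circ$&$0.669,\ 145.6^\circ$
&$0.506,\ 168.4^\circ$&$0.922,\ 20.5^\circ$\\
$f_5=m_xm_z$
&$0.914,\ 86.3^\circ$&$0.717,\ 67.1^\circ$&$0.558,\ 38.4^\circ$
&$0.813,\ 100.2^\circ$&$0.373,\ 143.0^\circ$\\
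$f_6=m_ym_z$
&$0.379,\ 156.0^\circ$&$0.654,\ 119.8^\circ$&$0.733,\ 107.2^\circ$
&$0.578,\ 68.2^\circ$&$0.384,\ 57.5^\circ$\\
$f_7=m_z^2$
&$0.856,\ 0^\circ$&$0.759,\ 0^\circ$&$0.611,\ 0^\circ$
&$0.928,\ 0^\circ$&$0.156,\ 0^\circ$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{Limits at 90\% confidence on the magnitude of each coefficient,
taken one at a time, in units of $10^{-37}$.
The $r_j$ and $\chi^2$ are evaluated at the limit,
and $\chi^2_\infty$ is the value approached for a large coefficient.
The last two columns give the equivalent spherical coefficient,
where there is one, and its limit.}
\label{limits}
\begin{ruledtabular}
\begin{tabular}{lccccccccclc}
Coefficient&Limit&$r_1$&$r_2$&$r_3$&$r_4$&$r_5$&$r_6$
&$\chi^2$&$\chi^2_\infty$&Equivalent&Limit\\
\hline
$k^1$&7&0.61&0.96&0.50&1.46&1.83&2.17&11.7&21.6&&\\
$k^2$&4&1.28&1.40&1.52&2.36&0.86&1.09&13.4&39.1&&\\
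$k^3$&4&0&0&0&2.26&1.69&2.00&12.0&36.2&$\Re k_{(E)22}$&7\\
$k^4$&5&0.45&0.18&0&0&2.44&2.30&11.5&18.2&&\\
$k^5$&11&1.30&1.32&0.76&0&1.99&1.77&11.1&25.5&$\Im k_{(E)22}$&18\\
$k^6$&7&1.18&1.33&1.41&2.68&0.77&0.64&13.3&37.8&$\Re k_{(E)21}$&12\\
$k^7$&6&0&0&0&1.16&1.94&2.53&11.5&20.9&$\Im k_{(E)21}$&10\\
$k^8$&4&0.18&0.01&0&0&2.38&2.36&11.3&19.5&$\Re k_{(B)21}$&7\\
$k^9$&5&0&0&0&2.57&1.43&2.03&12.8&31.8&$\Im k_{(B)22}$&8\\
$k^{10}$&8&0.73&0.96&1.17&2.49&1.55&0.45&11.6&36.4&$\Im k_{(B)21}$&13\\
\hline
$k_{(E)20}$&26&1.09&0.65&0.58&1.78&2.44&0.66&11.5&22.3&&\\
$k_{(B)20}$&15&0.85&1.12&0.44&1.78&1.23&2.11&11.3&35.0&&\\
$\Re k_{(B)22}$&28&1.68&1.64&1.38&0&0.80&1.80&11.3&21.1&&
\end{tabular}
\end{ruledtabular}
\end{table*}

The limits now follow by arithmetic.
Table \ref{geometry} gives the $f_n$ obtained from Eq.\ \rf{m}.
As an example, take $k^3=4\times10^{-37}$.
Toward GRB 110721A we have
$\sigma=0.651\,k^3$ and $\xi=49.7^\circ$, so
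\begin{equation}
r_4=\frac{1}{0.225}
\Bigl(0.84\,|\sin270.3^\circ|-\frac{0.86}{4\times0.651}\Bigr)
\simeq2.26 .
\end{equation}
In the same way $r_5=1.69$ and $r_6=2.00$,
while the other $r_j$ vanish.
This gives $\chi^2=12.0$,
which excludes $|k^3|\ge4\times10^{-37}$.
Table \ref{limits} displays the corresponding terms for every $k^a$.
In each row $\chi^2$ exceeds $10.65$.
For any single nonzero coefficient we therefore obtain
\begin{equation}
|k^a|<1.1\times10^{-36},\qquad a=1,\ldots,10,
\label{result}
\end{equation}
at the 90\% confidence level.
Nine of the ten limits are $8\times10^{-37}$ or less.

Recent work uses the spherical coefficients
$k_{(E)2m}$ and $k_{(B)2m}$,
defined by expanding $\varsigma$ in orthonormal harmonics
of spin weight two \cite{km09}.
Up to signs,
$k_{(E)20}$ multiplies $\sqrt{15/32\pi}\,f_7$,
while $\Re k_{(E)21}$, $\Im k_{(E)21}$,
$\Re k_{(E)22}$, $\Im k_{(E)22}$
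multiply $\sqrt{5/4\pi}$ times $f_5$, $f_6$, $f_1$, $f_4$,
respectively.
The $B$-type coefficients multiply the same functions
with an extra factor of $i$.
Seven of these ten cases repeat a row already computed,
with the limit multiplied by $\sqrt{4\pi/5}$.
The remaining three are at the foot of Table \ref{limits}.
All ten spherical limits lie between
$7\times10^{-37}$ and $2.8\times10^{-36}$.

The same table constrains the CPT-even operators
of higher mass dimension $d=6,8,\ldots$
that have this quadrupolar angular dependence.
For these,
$\phi=2\sigma L_d\,\omega^{d-3}$,
where $\sigma$ and $\xi$ are formed as before from
$k^{(d)}_{(E)2m}$ and $k^{(d)}_{(B)2m}$,
and $L_d=\int_0^z(1+z')^{d-4}dz'/H\ge L$ \cite{km09}.
Suppose that $w$ vanishes below $\omega_0=50$ keV,
which is under every band in Table \ref{data}.
Following van der Corput's first-derivative estimate, set
\begin{equation}
G(\omega)=\frac{e^{i\phi}}{i\phi'}
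+\int_{\omega_0}^{\omega}
\frac{\phi''e^{i\phi}}{i\phi'^2}\,d\tilde\omega .
\end{equation}
Then $G'=e^{i\phi}$,
and $|G|\le1/\phi'(\omega_0)$ because $\phi''\ge0$.
Integrating by parts with $G$ reproduces Eq.\ \rf{env}
with $\tau$ divided by $(d-3)\omega_0^{d-4}$.
Every spherical limit is divided by the same factor.
In particular,
each of these ten coefficients taken alone is below
$4\times10^{-28}$ GeV$^{-2}$ for $d=6$
and $10^{-19}$ GeV$^{-4}$ for $d=8$.

The tables admit some simple checks.
Since $\vec m\cdot\vec m=0$,
the functions in Table \ref{geometry} obey
$f_2+f_3=-\tfrac32f_7$ as well as $f_2-f_3=f_1$.
Multiplying $\varsigma$ by $i$
turns each sine in Eq.\ \rf{chi} into a cosine,
so the two values of $\chi^2_\infty$
must add to $\sum_j\Pi_j^2/\epsilon_j^2=57.3$.
This holds for all six such pairs in Table \ref{limits}.

The confidence level is conditional on the inputs in Table \ref{data}.
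The distances and bandwidths affect only the scale of the result.
If every $\tau_j$ were larger by a common factor,
the limits would grow by exactly that factor.
The same applies if the right-hand side of Eq.\ \rf{source}
is increased.
The polarization measurements matter more.
They are individually of modest significance,
both instruments are needed to cover all ten coefficients,
and we have taken the published errors at face value,
as did earlier work with these bursts \cite{km13,toma,g13,g14}.

Selective reporting can be allowed for in part.
If our six measurements were chosen in any manner
from $N$ independent ones,
then $\chi^2$ is still bounded by a sum of $N$ squared normal variables.
The 90\% threshold for $N=10$ is $16.0$.
At $|k^a|=6\times10^{-36}$,
the smallest of the ten values of $\chi^2$ is $17.0$,
attained by $k^4$.
This weaker limit therefore holds for $N\le10$.
For $N=6$ it holds at 99\% confidence,
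the threshold then being $16.8$.
For larger $N$ the limits are eventually lost,
beginning with that on $k^4$ at $N=12$.

The best previous confidence limits known to us
are those of Gerasimov, Bhoj, and Kislat \cite{gbk},
at the level of $10^{-35}$ in the spherical basis.
They assume that the sources emit no circular polarization.
The limits in Table \ref{limits} do not need that assumption
and are smaller by roughly an order of magnitude.
They lie more than four orders of magnitude
below the bound of Ref.\ \cite{km01}.
The sensitivities in Refs.\ \cite{km06,km09,km13}
are numerically smaller still,
but they leave the blind regions open.
The possibility of closing those regions with several bursts
was pointed out in Ref.\ \cite{km13}.

In one respect our result falls short of Refs.\ \cite{km01,gbk},
which allow all ten coefficients to vary together.
No analysis of the present data alone can give a bound of that type.
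The conditions $\Im(e^{-2i\psi_j}\varsigma_j)=0$
are six real homogeneous linear equations for ten unknowns,
so they hold on a subspace of dimension at least four.
Everywhere on it,
each observed polarization is along an eigenmode,
and sources emitting those polarizations fit the data exactly.
Even two coefficients can evade our test.
The combination of $k_{(E)20}$ and $k_{(B)20}$
with $\xi=141^\circ$ has $\chi^2_\infty=2.2$.
For such combinations,
the optical limits \cite{gbk} remain the best available.

Equation \rf{chi} applies unchanged
to any model that fixes the ratios of the $k^a$,
and each new burst adds one term to it.
The counting above shows that at least ten measurements are needed
to extend it to the full coefficient space,
and more will be required at present angular accuracy.
Future gamma-ray polarimeters could supply these,
especially if Stokes parameters in sky coordinates
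are published for all analyzed bursts,
including those with no detected polarization.

\begin{thebibliography}{99}

\bibitem{ck}
D.\ Colladay and V.A.\ Kosteleck\'y,
Phys.\ Rev.\ D {\bf 58}, 116002 (1998).

\bibitem{km01}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Rev.\ Lett.\ {\bf 87}, 251304 (2001).

\bibitem{kislat}
F.\ Kislat, Symmetry {\bf 10}, 596 (2018).

\bibitem{friedman}
A.S.\ Friedman {\it et al.},
Phys.\ Rev.\ D {\bf 102}, 043008 (2020), arXiv:2003.00647.

\bibitem{gbk}
R.\ Gerasimov, P.\ Bhoj, and F.\ Kislat,
Symmetry {\bf 13}, 880 (2021), arXiv:2104.00238.

\bibitem{km06}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Rev.\ Lett.\ {\bf 97}, 140401 (2006).

\bibitem{km09}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Rev.\ D {\bf 80}, 015020 (2009), arXiv:0905.0031.

\bibitem{km13}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Rev.\ Lett.\ {\bf 110}, 201601 (2013), arXiv:1301.5367.

\bibitem{tables}
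V.A.\ Kosteleck\'y and N.\ Russell,
Rev.\ Mod.\ Phys.\ {\bf 83}, 11 (2011), arXiv:0801.0287.

\bibitem{km02}
V.A.\ Kosteleck\'y and M.\ Mewes,
Phys.\ Rev.\ D {\bf 66}, 056005 (2002).

\bibitem{gk}
R.J.\ Gleiser and C.N.\ Kozameh,
Phys.\ Rev.\ D {\bf 64}, 083007 (2001);
I.G.\ Mitrofanov, Nature {\bf 426}, 139 (2003).

\bibitem{y11}
D.\ Yonetoku {\it et al.},
Astrophys.\ J.\ Lett.\ {\bf 743}, L30 (2011), arXiv:1111.1779.

\bibitem{y12}
D.\ Yonetoku {\it et al.},
Astrophys.\ J.\ Lett.\ {\bf 758}, L1 (2012), arXiv:1208.5287.

\bibitem{g13}
D.\ G\"otz {\it et al.},
Mon.\ Not.\ R.\ Astron.\ Soc.\ {\bf 431}, 3550 (2013), arXiv:1303.4186.

\bibitem{g14}
D.\ G\"otz {\it et al.},
Mon.\ Not.\ R.\ Astron.\ Soc.\ {\bf 444}, 2776 (2014), arXiv:1408.4121.

\bibitem{toma}
K.\ Toma {\it et al.},
Phys.\ Rev.\ Lett.\ {\bf 109}, 241104 (2012), arXiv:1208.5288.

\end{thebibliography}

\end{document}
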